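\documentclass[conference]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}{Definition}

\newcommand{\Zf}{Z_{\mathsf{fb}}}
\newcommand{\sfb}{\sigma_{\mathsf{fb}}^2}
\newcommand{\Cfb}{\mathcal C^{\mathsf{noisy\mbox{-}fb}}}
\newcommand{\Cno}{\mathcal C^{\mathsf{wo\mbox{-}fb}}}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{A Short Proof of the Noisy Feedback Threshold for Gaussian Broadcast Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pillai and Prabhakaran showed that passive feedback from the stronger
receiver of a two-user Gaussian broadcast channel leaves the capacity region
unchanged once the feedback noise variance reaches a threshold. We give a
short, self-contained proof. The threshold says that a certain $2\times2$
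matrix is a covariance matrix. This lets us make the channel physically
degraded without changing either receiver's error probability. The chain rule
then yields rate bounds that superposition coding attains without feedback.
The proof uses neither the entropy power inequality nor any substitute for
it, and it holds for every correlation between the forward noises.
\end{abstract}

\section{Introduction}

Feedback cannot raise the capacity of a memoryless channel with a single
receiver~\cite{Shannon56}. El~Gamal proved the same for physically degraded
broadcast channels, first for finite alphabets~\cite{Gamal78} and then, through
a variant of the entropy power inequality (EPI), for the Gaussian broadcast
channel (GBC)~\cite{Gamal81}. Without physical degradation, feedback can
enlarge the capacity region of a GBC~\cite{Ozarow84}, even if it comes from
only one receiver~\cite{Bhaskaran08} or is noisy~\cite{Pradhan13}.

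Pillai and Prabhakaran~\cite{PP15} found a limit to such gains: passive
feedback from the stronger receiver is useless if it is noisy enough. Their
proof splits the forward noises into independent parts, reveals the feedback
noise to the stronger receiver, and compares conditional entropies after a
decorrelation step. It ends with an EPI for channels with feedback, proved by
induction on the blocklength.

The closest later work is by Ravi, Pillai, Prabhakaran and
Wigger~\cite{RPPW21}. For independent forward noises, they showed that the
threshold is exact and extended it to feedback from both receivers. Their
one-sided converse~\cite[Sec.~IV-A]{RPPW21} gives the stronger receiver a
second output, passes to a physically degraded vector channel with the same
relevant marginals, and invokes El~Gamal's theorems. That reduction does not
cover two-sided feedback, for which they derive single-letter bounds by a
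separate argument~\cite[Sec.~IV-B]{RPPW21}. For physically degraded channels,
Ramachandran and Pillai~\cite{RP17} replaced the EPI by a proof of Gaussian
optimality based on concave envelopes.

The purpose of this paper is to prove the theorem of~\cite{PP15} with less.
We make two simplifications. First, the scalar channel can be made physically
degraded as it stands, with no second output, if the degrading noise is
allowed to be \emph{correlated with the feedback noise}. This takes one
covariance computation. Second, the theorem says that two regions are equal,
and neither has to be evaluated. Whatever distribution a feedback code induces
in the single-letter bounds, a superposition code can use that same
distribution without feedback. So there is no need to show that Gaussian
inputs are optimal.

The remaining ingredients are known. Changing a broadcast channel while
keeping its marginals goes back to Cover~\cite{Cover72}, and we follow
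\cite{RPPW21} in doing so under feedback. The chain rule step, and the idea
of stopping at the single-letter bounds, come from the finite-alphabet
converses of Gallager~\cite{Gallager74} and El~Gamal~\cite{Gamal78}.
Superposition coding is due to Cover~\cite{Cover72} and
Bergmans~\cite{Bergmans73}. We prove every step that we take from these
sources.

Section~\ref{sec:model} describes the model, and Section~\ref{sec:thresh}
proves the threshold theorem. Section~\ref{sec:other} obtains the vector
channel theorem of~\cite{PP15} and the two-sided converse of~\cite{RPPW21}
from the same argument. Section~\ref{sec:conc} concludes.

\section{System Model}\label{sec:model}

At time $i$, the sender transmits $X_i$ and receiver $k\in\{1,2\}$ observes
$Y_{ki}=X_i+Z_{ki}$. The noises $Z_1,Z_2$ are zero-mean and jointly Gaussian,
with variances $0<\sigma_1^2\le\sigma_2^2$ and correlation coefficient $\rho$.
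The output of receiver~1 returns to the sender with added noise
$\Zf\sim\mathcal N(0,\sfb)$, independent of $(Z_1,Z_2)$. The noise triples are
independent and identically distributed (i.i.d.) over time, and independent of
the messages.

The messages $W_1,W_2$ are independent and uniform on sets of sizes $2^{nR_1}$
and $2^{nR_2}$. A code of length $n$ sends
\[
X_i=g_i(W_1,W_2,Y_1^{i-1}+\Zf^{i-1}),\qquad \sum_{i=1}^n\E X_i^2\le nP,
\]
where $P>0$ and a superscript $i-1$ denotes the first $i-1$ symbols of a
sequence. Receiver $k$ estimates $W_k$ from $Y_k^n$. The sender can subtract
its own past inputs from the feedback. Hence $X_i$ is a function of
$(W_1,W_2,S^{i-1})$, where
\[
S=Z_1+\Zf.
\]

\begin{defn}
The region $\Cfb$ is the closure of the set of pairs $(R_1,R_2)$ for which
there are codes whose average error probability tends to zero as
$n\to\infty$. The region $\Cno$ is defined likewise, with $X^n$ a function of
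the messages alone.
\end{defn}

Since the sender may ignore the feedback, $\Cno\subseteq\Cfb$. Logarithms are
to base~2.

\section{The Feedback Noise Threshold}\label{sec:thresh}

\begin{theorem}\label{thm:main}
For any $\rho\in[-1,1]$, we have $\Cfb=\Cno$ whenever
\begin{equation}\label{eq:thresh}
\sfb\,(\sigma_2^2-\sigma_1^2)\ \ge\ (\rho\sigma_1\sigma_2-\sigma_1^2)^2.
\end{equation}
\end{theorem}

For $\sigma_1<\sigma_2$, condition \eqref{eq:thresh} can be written as
\[
\frac{\sfb}{\sigma_1^2}\ \ge\
\frac{(1-\rho\,\sigma_2/\sigma_1)^2}{\sigma_2^2/\sigma_1^2-1}.
\]
This is the threshold of \cite[Theorem~1]{PP15}, which also assumes
$0\le\rho\le\sigma_1/\sigma_2$. We do not need that assumption.

\begin{IEEEproof}
Take a sequence of feedback codes with rates $(R_1,R_2)$ and vanishing error
probability.

\emph{Step 1: Degrading the channel.}
By \eqref{eq:thresh}, the matrix
\[
\begin{bmatrix}
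\sfb & \rho\sigma_1\sigma_2-\sigma_1^2\\
\rho\sigma_1\sigma_2-\sigma_1^2 & \sigma_2^2-\sigma_1^2
\end{bmatrix}
\]
is positive semidefinite. Let $(\Zf,D)$ be a zero-mean Gaussian pair with this
covariance, independent of $Z_1$. Then
\[
\Var(Z_1+D)=\sigma_2^2,\qquad \Cov(Z_1+D,S)=\rho\sigma_1\sigma_2,
\]
so $(Z_1+D,S)$ has the same law as $(Z_2,S)$. Replace $Z_2$ by $Z_1+D$, using
independent copies at different times. This does not affect the sender or
receiver~1. The pair $(W_2,Y_2^n)$ is a fixed function of the messages and
$(Z_2^n,S^n)$, so its law is unchanged too. Each receiver therefore keeps its
error probability, and we may assume that
\[
Y_{2i}=Y_{1i}+D_i.
\]

\emph{Step 2: The chain rule.}
Put $U_i=(W_2,Y_1^{i-1},D^{i-1})$. The triple $(W_1,U_i,X_i)$ depends only on
the messages and the noises before time~$i$. Thus
\begin{equation}\label{eq:indep}
Z_{1i},\ \ D_i,\ \ (W_1,U_i,X_i)\ \text{ are mutually independent.}
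\end{equation}
Fano's inequality at each receiver gives, for some $\epsilon_n\to0$,
\begin{align}
n(R_1-\epsilon_n)&\le I(W_1;Y_1^n,D^n|W_2)\notag\\
&=\sum_{i=1}^n I(W_1;Y_{1i},D_i|U_i)\notag\\
&\stackrel{\text{(a)}}{\le}\sum_{i=1}^n I(X_i;Y_{1i}|U_i),\label{eq:R1}\\
n(R_2-\epsilon_n)&\le\sum_{i=1}^n I(W_2;Y_{2i}|Y_2^{i-1})\notag\\
&\stackrel{\text{(b)}}{\le}\sum_{i=1}^n I(U_i;Y_{2i}).\label{eq:R2}
\end{align}
In (a), we use \eqref{eq:indep} to drop $D_i$, and then apply data processing
along the Markov chain $(W_1,U_i)\to X_i\to Y_{1i}$. Step (b) holds because
$U_i$ determines $(W_2,Y_2^{i-1})$.

Let $Q$ be uniform on $\{1,\dots,n\}$ and independent of everything else. Set
$U=(Q,U_Q)$, padded with zeros to a fixed length, and set $X=X_Q$ and
$Y_k=Y_{kQ}$. Since $I(U;Y_2|Q)\le I(U;Y_2)$, the bounds \eqref{eq:R1} and
\eqref{eq:R2} give
\begin{equation}\label{eq:single}
R_1-\epsilon_n\le I(X;Y_1|U),\qquad R_2-\epsilon_n\le I(U;Y_2).
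\end{equation}
Also $\E X^2\le P$, and by \eqref{eq:indep} each $Y_k-X$ is
$\mathcal N(0,\sigma_k^2)$ and independent of $(U,X)$.

\emph{Step 3: Coding without feedback.}
The right sides of \eqref{eq:single} are the usual superposition coding rates.

\begin{lemma}[Superposition coding \cite{Cover72,Bergmans73}]\label{lem:sup}
Let $U$ be a random vector and $X$ a real random variable with $\E X^2\le P$.
Let $Y_k=X+Z_k$, where $Z_k\sim\mathcal N(0,\sigma_k^2)$ is independent of
$(U,X)$ and $0<\sigma_1\le\sigma_2$. Then $\Cno$ contains every nonnegative
pair with $R_1\le I(X;Y_1|U)$ and $R_2\le I(U;Y_2)$.
\end{lemma}

This is the textbook random coding result, which is usually stated for finite
alphabets or Gaussian inputs. The appendix gives the proof in the form stated
here. By the lemma and \eqref{eq:single}, the pair
$((R_1-\epsilon_n)^+,(R_2-\epsilon_n)^+)$ lies in $\Cno$ for every $n$. As
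$\Cno$ is closed, it contains $(R_1,R_2)$, and so $\Cfb\subseteq\Cno$.
\end{IEEEproof}

The proof does not use Bergmans' formula for $\Cno$~\cite{Bergmans74}. It is
in that formula, a statement about the channel without feedback, that the EPI
is used.

\section{Vector Channels and Two-Sided Feedback}\label{sec:other}

The feedback model entered the proof only through the construction of $D$.
Other models can be handled by other choices of~$D$.

Suppose first that receiver~1 has two antennas and observes
$\mathbf Y_1=(X+Z_{11},X+Z_{12})=(Y_{11},Y_{12})$. The noises
$Z_{11},Z_{12},Z_2$ are independent zero-mean Gaussians with positive
variances $\sigma_{11}^2,\sigma_{12}^2,\sigma_2^2$. Only $Y_{12}$ is fed back,
and it is fed back without noise.

\begin{theorem}[{\cite[Theorem~3]{PP15}}]
If $\sigma_{11}^2\le\sigma_2^2$, this feedback does not enlarge the capacity
region.
\end{theorem}

\begin{IEEEproof}
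Here $S=Z_{12}$. Take $D\sim\mathcal N(0,\sigma_2^2-\sigma_{11}^2)$
independent of $(Z_{11},Z_{12})$. Then $(Z_{11}+D,S)$ has the law of
$(Z_2,S)$, so as in Step~1 we may assume $Y_2=Y_{11}+D$. Step~2 now gives
\eqref{eq:single} with $\mathbf Y_1$ in place of $Y_1$. Define
\[
\frac1{\sigma_e^2}=\frac1{\sigma_{11}^2}+\frac1{\sigma_{12}^2},\qquad
Y_e=\sigma_e^2\Bigl(\frac{Y_{11}}{\sigma_{11}^2}
+\frac{Y_{12}}{\sigma_{12}^2}\Bigr).
\]
The pair $(Y_e,Y_{11}-Y_{12})$ determines $\mathbf Y_1$, and $Y_{11}-Y_{12}$
is independent of $(U,X,Y_e)$. Hence $I(X;\mathbf Y_1|U)=I(X;Y_e|U)$.
Receiver~1 can compute $Y_e$, whose noise variance is
$\sigma_e^2\le\sigma_2^2$. Step~3, applied to the outputs $(Y_e,Y_2)$,
finishes the proof.
\end{IEEEproof}

Now return to the scalar channel with $\rho=0$, and let the sender observe
both $Y_1+F_1$ and $Y_2+F_2$ causally. The feedback noises
$F_k\sim\mathcal N(0,\tau_k^2)$, with $\tau_k>0$, are independent of each other
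and of $(Z_1,Z_2)$.

\begin{theorem}[{Converse part of \cite[Theorem~1]{RPPW21}}]
This feedback does not enlarge the capacity region if
\begin{equation}\label{eq:two}
\frac{\sigma_2^2}{\sigma_1^2}\ge
\Bigl(1+\frac{\sigma_1^2}{\tau_1^2}\Bigr)
\Bigl(1+\frac{\sigma_2^2}{\tau_2^2}\Bigr).
\end{equation}
\end{theorem}

\begin{IEEEproof}
Here $S=(S_1,S_2)$ with $S_k=Z_k+F_k$. Put
\[
D=-\frac{\sigma_1^2}{\tau_1^2}F_1
+\frac{\sigma_2^2}{\sigma_2^2+\tau_2^2}S_2+N,
\]
where $N$ is a zero-mean Gaussian, independent of the other noises, with
variance
\[
\sigma_2^2-\sigma_1^2-\frac{\sigma_1^4}{\tau_1^2}
-\frac{\sigma_2^4}{\sigma_2^2+\tau_2^2}.
\]
This number is nonnegative exactly when \eqref{eq:two} holds. The variable $D$
is independent of $Z_1$. Like $Z_2$, the sum $Z_1+D$ has variance $\sigma_2^2$
and has covariances $0$ and $\sigma_2^2$ with $S_1$ and $S_2$. As in Step~1,
we may therefore keep $S$ as it is and give receiver~2 the output $Y_1+D$.
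Steps~2 and~3 are unchanged.
\end{IEEEproof}

\section{Conclusion}\label{sec:conc}

When the feedback noise reaches the threshold \eqref{eq:thresh}, a code
performs at each receiver exactly as it would on a physically degraded
channel. Its rates can then be matched by a superposition code that ignores
the feedback. For $\rho=0$, the threshold cannot be lowered~\cite{RPPW21}. We
have not addressed whether it is exact for other correlations.

\appendix

\begin{IEEEproof}[Proof of Lemma~\ref{lem:sup}]
We use Shannon's threshold decoder~\cite{Shannon57}. The output densities
below exist and are positive, being Gaussian mixtures. Define
\[
\imath_1=\log\frac{p(y_1|x)}{p(y_1|u)},\qquad
\imath_2=\log\frac{p(y_2|u)}{p(y_2)},
\]
and extend them to sequences by summing over coordinates. Their means,
$I(X;Y_1|U)$ and $I(U;Y_2)$, are finite because $\E X^2\le P$.

Fix $\delta>0$, let $m=\lfloor n/(1+\delta)\rfloor$, and give user $k$ a set of
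$\lceil2^{m(R_k-2\delta)}\rceil$ messages. Draw independent words $U^m(w_2)$
with i.i.d.\ entries distributed as $U$. Given these, draw independent
codewords $X^m(w_1,w_2)$ by passing $U^m(w_2)$ through $P_{X|U}$, one entry at
a time.

Receiver~2 looks for the unique $w_2$ whose word has $\imath_2>m(R_2-\delta)$.
Receiver~1 adds independent $\mathcal N(0,\sigma_2^2-\sigma_1^2)$ noise to a
copy of its output and finds $w_2$ by the same rule, with the same error
probability. Using this $w_2$ and its original output, it then looks for the
unique $w_1$ with $\imath_1>m(R_1-\delta)$.

In each test, the true word passes with probability tending to one, by the law
of large numbers. A wrong word $U^m(w_2')$ is independent of $Y_2^m$. For the
true $w_2$, a wrong word $X^m(w_1',w_2)$ is conditionally independent of
$Y_1^m$ given $U^m(w_2)$. In both cases $\E\,2^{\imath_k}=1$, so by Markov's
inequality a wrong word passes with probability at most $2^{-m(R_k-\delta)}$.
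By the union bound, the probability that some wrong word passes a given test
is at most $2^{-m\delta}$.

Finally, replace each codeword of energy above $(1+\delta)mP$ by zeros,
leaving the decoders unchanged. By the law of large numbers, this adds $o(1)$
to the error probability. Pad all codewords with zeros to length $n$, so that
each has energy at most $nP$. Fix a codebook, and a value of receiver~1's added
noise, whose error probability is at most the average. The rates of these codes
tend to $(R_k-2\delta)^+/(1+\delta)$. Letting $\delta\to0$ proves the lemma.
\end{IEEEproof}

\end{document}
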